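\documentclass[11pt, a4paper, leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerquoted}{Theorem}
\newenvironment{quotedthm}[1]
  {\renewcommand\theinnerquoted{#1}\innerquoted}
  {\endinnerquoted}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pol}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Quantum Metric Spaces from Generators of C*-Algebras}
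\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jekel and Landry attached a Lipschitz seminorm to each finite self-adjoint generating tuple of a tracial C$^*$-algebra. They showed that it defines a compact quantum metric space for $q$-Gaussian families and for certain free Gibbs laws. We prove that it does so for every tuple. The seminorm is independent of the trace and satisfies a Jackson inequality, for which we find the optimal constant. We identify it with the closure of an operator norm of the free difference quotient, and deduce that strong convergence of tuples always implies convergence in the Gromov--Hausdorff propinquity. In particular, Gaussian random matrices converge almost surely to a free semicircular family as quantum metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}

Connes \cite{Con} showed that a Dirac operator defines a distance between the states of a C$^*$-algebra. Rieffel \cite{Ri1}, \cite{Ri2} developed this into the theory of compact quantum metric spaces. Its basic object is a seminorm playing the part of the Lipschitz constant, and its main axiom is an Arzel\`a--Ascoli property: the unit ball of the seminorm must be totally bounded modulo the scalars. This axiom is usually verified by harmonic analysis adapted to the algebra at hand, as for hyperbolic groups \cite{OR} and nilpotent groups \cite{CR}. It can fail for very natural seminorms. Klisse \cite{Kli} has recently shown that it fails for the word length Dirac operators of certain wreath products.

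A compact subset of $\R^d$ needs no extra structure to become a metric space, since its coordinate functions already provide a distance. Lipschitz functions on such a set can be approximated by polynomials at a definite rate, by Jackson's theorem, and Hausdorff convergence of sets implies Gromov--Hausdorff convergence. It is natural to ask how much of this remains true when the coordinates do not commute.

A candidate for the seminorm was proposed by Jekel and Landry \cite{JL}. It compares the displacement of an element under two embeddings of the algebra with the displacement of the generators. Their main interest is in trace-preserving embeddings, which are the couplings used by Biane and Voiculescu \cite{BV} to define the free Wasserstein distance. They prove that the seminorm is always Leibniz and of finite diameter, and that it behaves well under changes of generators. They obtain total boundedness in two cases. For $q$-Gaussian families they use a dilation of the Ornstein--Uhlenbeck semigroup together with ultracontractivity. For free Gibbs laws with suitable convex potentials they reduce to the semicircular case by free transport. Neither tool is available for a general tuple, and this leaves open the question of which tuples define compact quantum metric spaces.

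We show that all tuples do. We also show that the two classical facts mentioned above hold for arbitrary noncommuting coordinates. No regularity of the tuple and no approximation property of the algebra is needed.

\subsection{Outline of the paper.}

All C$^*$-algebras, $*$-homomorphisms and representations are unital, and inner products are linear in the first variable. For a tuple $y=(y_1,\dots,y_d)$ of operators we write $\|y\|=\max_j\|y_j\|$, and we apply maps and commutators to tuples entry by entry. We denote by $\Pol$ the $*$-algebra of polynomials in $d$ noncommuting self-adjoint variables $X_1,\dots,X_d$, by $\Pol_N$ the polynomials of degree at most $N$, and we put $\Pol_N(y)=\{p(y):p\in\Pol_N\}$.

\begin{definition}[\cite{JL}]\label{defL}
Let $x=(x_1,\dots,x_d)$ be a tuple of self-adjoint elements generating a C$^*$-algebra $A$. A \textit{coupling} is a pair of $*$-homomorphisms $\alpha,\beta:A\to\tilde A$ into a common C$^*$-algebra. For $f\in A$ let $L_x(f)$ be the least constant $\ell\geq 0$ such that
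\begin{equation}\label{coupling}
\|\alpha(f)-\beta(f)\|\leq \ell\,\|\alpha(x)-\beta(x)\|
\end{equation}
for all couplings, with $L_x(f)=\infty$ if there is no such constant.

Let $\tau$ be a faithful tracial state on $A$. A coupling is \textit{tracial} if $\tilde A$ has a faithful tracial state $\tilde\tau$ with $\tilde\tau\circ\alpha=\tilde\tau\circ\beta=\tau$. We define $L_{x,\tau}(f)$ in the same way, using tracial couplings only.
\end{definition}

Clearly $L_{x,\tau}\leq L_x$, so the Arzel\`a--Ascoli property is a priori harder to obtain for $L_{x,\tau}$. Our first main result is the following.

\begin{quotedthm}{\ref{main}}
Let $x$ be a finite self-adjoint generating tuple of a C$^*$-algebra $A$. Then $L_{x,\tau}=L_x$ for every faithful tracial state $\tau$ on $A$. Moreover,
\[
\dist\big(f,\Pol_N(x)\big)\leq\frac{\|x\|}{N+1}\,L_x(f)
\]
for all $N\geq0$ and all $f\in A$ with $L_x(f)<\infty$, and $(A,L_x)$ is a Leibniz compact quantum metric space.
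\end{quotedthm}

The constant does not depend on the number of generators, and it is optimal for every $N$ (Example \ref{groups}).

Jekel and Landry observe that the $L^2$-norm of Voiculescu's free difference quotient \cite{Voi2} is too weak to define a quantum metric, even for semicircular variables. They mention a stronger tensor norm as a possible remedy. Our second result shows that one such norm leads back exactly to $L_x$. Here $\|\nabla_xp\|$ is the largest norm of the derivative of $p$ at $\pi(x)$ in the direction of a tuple of contractions, taken over all representations $\pi$ of $A$ (Definition \ref{defnabla}). One always has $L_x(p(x))\leq\|\nabla_xp\|$.

\begin{quotedthm}{\ref{simultaneous}}
Let $x$ be a finite self-adjoint generating tuple of $A$, let $N\geq 0$ and $s>0$, and put
\[
\kappa=1+\frac{2(\|x\|+s)}{s(N+1)}.
\]
For every $f\in A$ with $L_x(f)\leq1$ there is $p\in\Pol_N$ such that $\|\nabla_xp\|\leq\kappa$ and $\|f-p(x)\|\leq s\kappa$.
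\end{quotedthm}

A bound on $\nabla_xp$ is stable under perturbation of the tuple, even when the perturbation destroys the relations of $A$. This leads to our third result. Recall that $d$-tuples $x^{(n)}$ converge \textit{strongly} to $x$ if $\|p(x^{(n)})\|\to\|p(x)\|$ for all $p\in\Pol$. Tunnels and the propinquity are recalled in Section \ref{review}.

\begin{quotedthm}{\ref{continuity}}
Let $x^{(n)}$ and $x$ be self-adjoint $d$-tuples generating C$^*$-algebras $A_n$ and $A$. The following are equivalent.
\begin{enumerate}
\item $x^{(n)}$ converges strongly to $x$.
\item For all large $n$ there are tunnels between $(A,L_x)$ and $(A_n,L_{x^{(n)}})$, with extents tending to $0$, in which $x_j$ and $x^{(n)}_j$ have a common self-adjoint lift of seminorm at most $1$ for each $j$.
\end{enumerate}
In particular, strong convergence implies convergence in the dual Gromov--Hausdorff propinquity.
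\end{quotedthm}

All three proofs use one operator. Given a vector $\xi$ in a representation $\pi$, we average the projections onto the spaces $\pi(\Pol_k(x))\xi$ for $0\leq k\leq N$. Up to an affine change this is a truncation of the Dirac operator of a filtration, which goes back to Connes \cite{Con} and Voiculescu \cite{Voi1} and is studied in \cite{OR}. Its use as a slowly varying cut-off is a form of Berg's technique \cite{Berg}. In \cite{OR} the vector is fixed in advance. We choose it by duality, depending on the element to be approximated. Section \ref{commutators} shows that the resulting operator can be copied into a II$_1$ factor, Sections \ref{metric}--\ref{convergence} contain the proofs of the three theorems, and Section \ref{examples} gives examples.

Two earlier results are close to our Jackson inequality. Hadwin's asymptotic double commutant theorem \cite{Had} says that an operator which asymptotically commutes with every bounded net asymptotically commuting with $x$ lies in $C^*(x)$. Proposition \ref{jackson} can be read as a quantitative form of it. For Boolean functions, an inequality of the same kind follows, up to constants, from Reichardt's characterisation of quantum query complexity by the adversary bound \cite{Rei} together with the polynomial method \cite{BBC}.

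\section{A review of quantum metric spaces and of some C*-algebraic tools}\label{review}

\subsection{Compact quantum metric spaces.}

By a \textit{Leibniz seminorm} on a C$^*$-algebra $A$ we mean a lower semicontinuous seminorm $L:A\to[0,\infty]$ which is finite on a dense subspace and satisfies
\[
L(1)=0,\qquad L(a^*)=L(a),\qquad L(ab)\leq L(a)\|b\|+\|a\|L(b).
\]
It defines an extended pseudometric on the state space $S(A)$ by
\[
d_L(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|: a=a^*,\ L(a)\leq1\}.
\]

\begin{definition}
The pair $(A,L)$ is a \textit{Leibniz compact quantum metric space} if $L$ is a Leibniz seminorm vanishing only on $\C1$ and $d_L$ is a metric inducing the weak-$*$-topology on $S(A)$.
\end{definition}

\begin{proposition}[{\cite[Theorem 1.8]{Ri1}}]\label{criterion}
Let $L$ be a Leibniz seminorm on $A$ vanishing only on $\C1$. Then $(A,L)$ is a compact quantum metric space if and only if the image of $\{a:L(a)\leq1\}$ in $A/\C1$ is totally bounded.
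\end{proposition}

For every coupling, $f\mapsto\|\alpha(f)-\beta(f)\|$ is a continuous Leibniz seminorm. Now $L_x$ is a supremum of multiples of such seminorms, and $L_x(x_j)\leq1$. Hence $L_x$ is a Leibniz seminorm which is finite on all polynomials in $x$, as noted in \cite{JL}.

\subsection{The propinquity.}

We follow Latr\'emoli\`ere \cite{Lat1}, \cite{Lat3}. Let $(A_1,L_1)$ and $(A_2,L_2)$ be Leibniz compact quantum metric spaces. A \textit{tunnel} between them is a Leibniz compact quantum metric space $(B,L)$ with surjective $*$-homomorphisms $q_i:B\to A_i$ such that
\[
L_i(a)=\inf\{L(b): b=b^*,\ q_i(b)=a\}\qquad(a=a^*\in A_i,\ i=1,2).
\]
We regard $S(A_i)$ as a subset of $S(B)$. The \textit{extent} of the tunnel is the larger of the two Hausdorff distances from $S(A_1)$ and from $S(A_2)$ to $S(B)$, measured by $d_L$. The \textit{dual Gromov--Hausdorff propinquity} is the infimum of the extents of all tunnels. It is a metric up to isometric $*$-isomorphism, and convergence for it implies convergence for Rieffel's quantum Gromov--Hausdorff distance \cite{Ri3}.

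\subsection{Four standard facts.}

Let $B$ be a C$^*$-algebra. We call a representation $\sigma$ of $B$ \textit{essential} if it is faithful and $\sigma(B)$ contains no non-zero compact operator.

\begin{enumerate}
\item[(F1)] Every bounded functional $\mu$ on $B$ has the form $\mu=\ip{\pi(\cdot)\xi}{\eta}$ for a representation $\pi$ and vectors with $\|\xi\|^2=\|\eta\|^2=\|\mu\|$. This follows from the polar decomposition of $\mu$ and the GNS construction.

\item[(F2)] For every representation $\pi$ of $B$ there is a net of finite rank positive contractions $e_\nu$ which tends strongly to $1$ and satisfies $\|[e_\nu,\pi(b)]\|\to0$ for all $b\in B$ (\cite[Theorem 1]{Arv}).

\item[(F3)] (Glimm's lemma, \cite[Section 1.7]{BO}.) Let $B$ be separable, let $\sigma$ be an essential representation and let $\Phi:B\to M_m(\C)$ be unital and completely positive. Then there are isometries $W_\nu:\C^m\to H_\sigma$ with $W_\nu^*\sigma(b)W_\nu\to\Phi(b)$ for all $b\in B$.

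\item[(F4)] (Excision, \cite[Proposition 2.2]{AAP}.) If $\omega$ is a pure state of $B$, there is a net of positive elements $g_\nu\in B$ of norm one with $\|g_\nu bg_\nu-\omega(b)g_\nu^2\|\to0$ for all $b\in B$.
\end{enumerate}

Fact (F3) is usually stated for separable $H_\sigma$. The general case follows by restricting $\sigma$ to a separable invariant subspace on which a dense sequence of elements of $B$ keep their essential norms.

\section{Couplings and commutators.}\label{commutators}

The aim of this section is to prove that $L_{x,\tau}=L_x$. We first express $L_x$ through commutators. For later use we allow the ambient algebra to be larger than the one generated by $x$.

\begin{definition}
Let $x$ be a self-adjoint $d$-tuple in a C$^*$-algebra $B$ and let $0\leq\ell<\infty$. An element $f\in B$ is \textit{$\ell$-dominated by $x$ in $B$} if
\begin{equation}\label{dominated}
\|[D,\pi(f)]\|\leq\ell\,\|[D,\pi(x)]\|
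\end{equation}
for every representation $\pi$ of $B$ and every bounded self-adjoint operator $D$ on $H_\pi$.
\end{definition}

The next lemma is familiar for operator Lipschitz functions of one variable \cite{AP}. It rests on placing an off-diagonal operator on the sum of two representations, a device which is used to construct quantum metrics in \cite{CI} and \cite{HZ}.

\begin{lemma}\label{flip}
If $x$ generates $A$, then $f$ is $\ell$-dominated by $x$ in $A$ if and only if $L_x(f)\leq\ell$.
\end{lemma}

\begin{proof}
Suppose that $L_x(f)\leq\ell$. Apply (\ref{coupling}) to $\alpha=e^{itD}\pi(\cdot)e^{-itD}$ and $\beta=\pi$, divide by $|t|$ and let $t\to0$. This gives (\ref{dominated}). Conversely, given a coupling, represent $\tilde A$ faithfully and put
\[
\pi=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix},\qquad D=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Then $\|[D,\pi(a)]\|=\|\alpha(a)-\beta(a)\|$ for all $a\in A$, so (\ref{dominated}) gives (\ref{coupling}).
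\end{proof}

When $D$ has finite rank, the norm of $[D,\pi(a)]$ is determined by finitely many inner products. In the following lemma a vector $\zeta\in H$ is regarded as an operator $\C\to H$.

\begin{lemma}\label{gram}
Let $\pi$ and $\sigma$ be representations of $B$, and let $D=\sum_{i=1}^m\lambda_i\zeta_i\zeta_i^*$ with $\lambda_i\in\R$ and $\zeta_i\in H_\pi$. Let $K$ be a Hilbert space. Suppose that we are given nets of bounded operators $b_{i,\nu}:K\to H_\sigma$ and of positive operators $e_\nu$ on $K$ of norm one such that
\begin{equation}\label{gramcondition}
\big\|b_{i,\nu}^*\sigma(c)b_{k,\nu}-\ip{\pi(c)\zeta_k}{\zeta_i}e_\nu\big\|\to0\qquad(c\in B,\ 1\leq i,k\leq m).
\end{equation}
Then $D_\nu=\sum_i\lambda_ib_{i,\nu}b_{i,\nu}^*$ satisfies $\|[D_\nu,\sigma(a)]\|\to\|[D,\pi(a)]\|$ for all $a\in B$.
\end{lemma}

\begin{proof}
Let $Y:\C^{3m}\to H_\pi$ be the row with entries $\zeta_i$, $\pi(a)\zeta_i$, $\pi(a^*)\zeta_i$, and let $Y_\nu:K^{3m}\to H_\sigma$ be the row with entries $b_{i,\nu}$, $\sigma(a)b_{i,\nu}$, $\sigma(a^*)b_{i,\nu}$. We have
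\[
[D,\pi(a)]=\sum_i\lambda_i\Big(\zeta_i\big(\pi(a^*)\zeta_i\big)^*-\big(\pi(a)\zeta_i\big)\zeta_i^*\Big)=Y\Gamma Y^*,
\]
where the scalar matrix $\Gamma$ depends only on the $\lambda_i$. In the same way $[D_\nu,\sigma(a)]=Y_\nu(\Gamma\otimes1)Y_\nu^*$. By polar decomposition,
\[
\|[D,\pi(a)]\|=\big\|\,|Y|\,\Gamma\,|Y|\,\big\|,\qquad
\|[D_\nu,\sigma(a)]\|=\big\|\,|Y_\nu|\,(\Gamma\otimes1)\,|Y_\nu|\,\big\|.
\]
By (\ref{gramcondition}), $\|Y_\nu^*Y_\nu-Y^*Y\otimes e_\nu\|\to0$. The square root is uniformly continuous on positive operators, so $|Y_\nu|-|Y|\otimes e_\nu^{1/2}\to0$ in norm. Since $\|e_\nu\|=1$, the claim follows.
\end{proof}

\begin{proposition}\label{onerep}
Let $B$ be separable and let $\sigma$ be an essential representation of $B$. If (\ref{dominated}) holds for $\pi=\sigma$ and all self-adjoint $D$ of finite rank, then $f$ is $\ell$-dominated by $x$ in $B$.
\end{proposition}

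\begin{proof}
Let $\pi$ be any representation. Suppose first that $D=\sum_{i=1}^m\lambda_i\zeta_i\zeta_i^*$, with the $\zeta_i$ orthonormal. The map $\Phi(c)=(\ip{\pi(c)\zeta_k}{\zeta_i})_{i,k}$ is unital and completely positive. The columns of the isometries given by (F3) satisfy (\ref{gramcondition}) with $K=\C$ and $e_\nu=1$. The operators $D_\nu$ of Lemma \ref{gram} then have finite rank, so (\ref{dominated}) holds for $(\sigma,D_\nu)$. Passing to the limit gives it for $(\pi,D)$.

For general $D$ take the net $e_\nu$ from (F2). For each $a\in B$ the difference
\[
[e_\nu De_\nu,\pi(a)]-e_\nu[D,\pi(a)]e_\nu
\]
tends to $0$ in norm, and $\|e_\nu[D,\pi(a)]e_\nu\|\to\|[D,\pi(a)]\|$. So (\ref{dominated}) passes from the finite rank operators $e_\nu De_\nu$ to $D$.
\end{proof}

A II$_1$ factor has no minimal projections, but excision provides a substitute for them. The use of excision to implement completely positive maps inside an algebra is well known; see for instance \cite{KP}.

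\begin{proposition}\label{inner}
Let $x$ generate $A$ and let $A\subseteq M$ be a unital inclusion into a simple infinite dimensional C$^*$-algebra. Then $L_x(f)\leq\ell$ if and only if
\[
\|ufu^*-f\|\leq\ell\,\|uxu^*-x\|\quad\text{for all unitaries }u\in M.
\]
\end{proposition}

\begin{proof}
The condition is necessary by the definition of $L_x$. Suppose that it holds. Taking $u=e^{ith}$ and letting $t\to0$ gives
\begin{equation}\label{innerder}
\|[h,f]\|\leq\ell\,\|[h,x]\|\qquad(h=h^*\in M).
\end{equation}
Let $\sigma$ be an irreducible representation of $M$. It is essential, because $M$ is simple, unital and infinite dimensional. Fix a unit vector $\zeta\in H_\sigma$, and let $g_\nu$ be the net given by (F4) for the pure state $\ip{\sigma(\cdot)\zeta}{\zeta}$.

Let $D=\sum_i\lambda_i\zeta_i\zeta_i^*$ be a self-adjoint finite rank operator on $H_\sigma$. By Kadison's transitivity theorem there are $c_i\in M$ with $\sigma(c_i)\zeta=\zeta_i$. For $c\in M$ we then have
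\[
\big\|g_\nu c_i^*cc_kg_\nu-\ip{\sigma(c)\zeta_k}{\zeta_i}g_\nu^2\big\|\to0.
\]
So Lemma \ref{gram} applies with $\pi=\sigma$, $K=H_\sigma$, $b_{i,\nu}=\sigma(c_ig_\nu)$ and $e_\nu=\sigma(g_\nu^2)$. Since $\sigma$ is isometric, the self-adjoint elements $h_\nu=\sum_i\lambda_ic_ig_\nu^2c_i^*$ of $M$ satisfy
\[
\|[h_\nu,a]\|\to\|[D,\sigma(a)]\|\qquad(a\in M).
\]
Hence (\ref{innerder}) implies (\ref{dominated}) for $(\sigma,D)$. The algebra $A$ is separable and $\sigma|_A$ is essential. Proposition \ref{onerep} and Lemma \ref{flip} now give $L_x(f)\leq\ell$.
\end{proof}

\begin{corollary}\label{tracial}
If $x$ generates $A$ and $\tau$ is a faithful tracial state on $A$, then $L_{x,\tau}=L_x$.
\end{corollary}

\begin{proof}
The GNS representation $\pi_\tau$ is faithful, and the tracial von Neumann algebra $\pi_\tau(A)''$ has a trace-preserving embedding into a II$_1$ factor $M$, for example its free product with $L(\mathbb F_2)$. A II$_1$ factor is simple as a C$^*$-algebra. For each unitary $u\in M$, the inclusion $A\subseteq M$ and its conjugate by $u$ form a tracial coupling. So $L_x\leq L_{x,\tau}$ by Proposition \ref{inner}. The other inequality is trivial.
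\end{proof}

\section{The metric condition for generating tuples.}\label{metric}

We now come to the averaged projections described in the introduction. Part (2) of the next lemma will be needed in Section \ref{gradient}.

\begin{lemma}\label{average}
Let $V_0\subseteq V_1\subseteq\dots\subseteq V_N$ be closed subspaces of a Hilbert space, let $E_k$ be the projection onto $V_k$, and put
\[
Q=\frac1{N+1}\sum_{k=0}^NE_k.
\]
Then $Q$ is a positive contraction which is the identity on $V_0$ and vanishes on $V_N^\perp$. Let $y$ be a bounded self-adjoint operator.
\begin{enumerate}
\item If $yV_k\subseteq V_{k+1}$ for $0\leq k<N$, then
\[
\|[Q,y]\|\leq\frac{\|y\|}{N+1}.
\]
\item If $z$ is a bounded operator and $(y+z)V_k\subseteq V_{k+1}$ for $0\leq k<N$, then
\[
\|[Q,y]\|\leq\|z\|+\frac{2(\|y\|+\|z\|)}{N+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear. Put $E_{-1}=0$, $E_{N+1}=1$ and $F_k=E_k-E_{k-1}$ for $0\leq k\leq N+1$. The $F_k$ are orthogonal projections with sum $1$.

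We begin with (2). Let $t=y+z$. For $0\leq k\leq N$ we have $tE_k=E_{k+1}tE_k$ and $(1-E_k)tE_{k-1}=0$. Hence $(1-E_k)tE_k=F_{k+1}tF_k$, that is,
\[
(1-E_k)yE_k=F_{k+1}tF_k-z_k,\qquad\text{where }z_k=(1-E_k)zE_k.
\]
Since $y$ is self-adjoint, $[y,E_k]$ is this operator minus its adjoint. Summing over $k$ gives
\begin{equation}\label{subdiagonal}
(N+1)[y,Q]=S-S^*-\sum_{k=0}^N(z_k-z_k^*),\qquad S=\sum_{k=0}^NF_{k+1}tF_k.
\end{equation}
The summands of $S$ have orthogonal initial spaces and orthogonal ranges, so $\|S\|\leq\|t\|$. The operator $z_k-z_k^*$ is off-diagonal with respect to $E_k$, so its norm is $\|z_k\|\leq\|z\|$. This proves (2).

In case (1) we have $z=0$, and $y$ is block tridiagonal with respect to the $F_k$. Thus $y=S+S^*+\sum_kF_kyF_k$. For the unitary $U=\sum_ki^kF_k$ we obtain
\[
UyU^*-U^*yU=2i(S-S^*).
\]
So $\|S-S^*\|\leq\|y\|$, and (1) follows from (\ref{subdiagonal}).
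\end{proof}

\begin{proposition}\label{jackson}
Let $x$ be a self-adjoint $d$-tuple in a C$^*$-algebra $B$, and let $f$ be $\ell$-dominated by $x$ in $B$. Then
\[
\dist\big(f,\Pol_N(x)\big)\leq\frac{\ell\,\|x\|}{N+1}\qquad(N\geq0).
\]
In particular $f$ belongs to the C$^*$-algebra generated by $x$.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem there is a functional $\mu$ on $B$ of norm at most one which vanishes on $\Pol_N(x)$ and satisfies $\mu(f)=\dist(f,\Pol_N(x))$. Write $\mu=\ip{\pi(\cdot)\xi}{\eta}$ as in (F1). Let $Q$ be the operator of Lemma \ref{average} for the finite dimensional spaces $V_k=\pi(\Pol_k(x))\xi$. Since $\xi\in V_0$ and $\eta\perp V_N$, we have $Q\xi=\xi$ and $Q\eta=0$. Also $\pi(x_j)V_k\subseteq V_{k+1}$ for all $j$. Therefore
\[
\mu(f)=\ip{[\pi(f),Q]\xi}{\eta}\leq\ell\,\|[Q,\pi(x)]\|\leq\frac{\ell\,\|x\|}{N+1}.\qedhere
\]
\end{proof}

Our first main result follows by combining this with the previous section.

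\begin{theorem}\label{main}
Let $x$ be a finite self-adjoint generating tuple of a C$^*$-algebra $A$. Then $L_{x,\tau}=L_x$ for every faithful tracial state $\tau$ on $A$. Moreover,
\begin{equation}\label{jacksonineq}
\dist\big(f,\Pol_N(x)\big)\leq\frac{\|x\|}{N+1}\,L_x(f)
\end{equation}
for all $N\geq0$ and all $f\in A$ with $L_x(f)<\infty$, and $(A,L_x)$ is a Leibniz compact quantum metric space.
\end{theorem}

\begin{proof}
The first statement is Corollary \ref{tracial}. Inequality (\ref{jacksonineq}) follows from Lemma \ref{flip} and Proposition \ref{jackson}. The case $N=0$ shows that $L_x$ vanishes only on $\C1$, and that the image of $\{f:L_x(f)\leq1\}$ in $A/\C1$ is bounded. For general $N$ it shows that this bounded set lies within $\|x\|/(N+1)$ of a finite dimensional subspace. The set is therefore totally bounded, and Proposition \ref{criterion} applies.
\end{proof}

\begin{remark}
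The same argument gives an estimate for every $f\in A$. Let $\Omega_f(t)$ be the supremum of $\|\alpha(f)-\beta(f)\|$ over all couplings with $\|\alpha(x)-\beta(x)\|\leq t$. In the proof of Proposition \ref{jackson}, the unitary $e^{i\pi Q}$ sends $\xi$ to $-\xi$ and fixes $\eta$. Coupling the representation with its conjugate by this unitary, we get
\[
\dist\big(f,\Pol_N(x)\big)\leq\frac12\,\Omega_f\Big(\frac{\pi\|x\|}{N+1}\Big).
\]
\end{remark}

\section{Approximation with control of the free difference quotient.}\label{gradient}

Theorem \ref{main} gives no bound on the Lipschitz seminorms of the approximating polynomials. In this section we obtain a bound on their derivatives.

\begin{definition}\label{defnabla}
Let $x$ be a self-adjoint $d$-tuple generating $A$. Let $C_x$ be the unital full free product of $A$ with the universal unital C$^*$-algebra generated by $d$ contractions $h_1,\dots,h_d$. Define a linear map $\nabla_x:\Pol\to C_x$ by $\nabla_x1=0$ and
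\[
\nabla_x(X_{j_1}\cdots X_{j_k})=\sum_{l=1}^kx_{j_1}\cdots x_{j_{l-1}}\,h_{j_l}\,x_{j_{l+1}}\cdots x_{j_k}.
\]
\end{definition}

Thus $\nabla_xp$ is obtained by inserting $h_j$ between the two legs of the free difference quotient $\partial_jp(x)\in A\otimes A$ and summing over $j$. A representation of $C_x$ consists of a representation of $A$ and $d$ arbitrary contractions on the same space. For $d=1$, the number $\|\nabla_xp\|$ is the Haagerup tensor norm of $\partial p(x)$, although we shall not use this.

The commutator $[D,\pi(p(x))]$ is obtained from $\nabla_xp$ by substituting $\pi(x_j)$ for $x_j$ and $[D,\pi(x_j)]$ for $h_j$. Lemma \ref{flip} therefore gives
\begin{equation}\label{Lnabla}
L_x(p(x))\leq\|\nabla_xp\|.
\end{equation}
There is an automorphism of $C_x$ which fixes $A$ and sends each $h_j$ to $h_j^*$, so we also have $\|\nabla_x(p^*)\|=\|\nabla_xp\|$.

The next proof uses the fact that a polynomial evaluated at upper triangular matrices displays its derivative in the corner. This is a basic device of noncommutative function theory \cite{KVV}.

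\begin{theorem}\label{simultaneous}
Let $x$ be a finite self-adjoint generating tuple of $A$, let $N\geq 0$ and $s>0$, and put
\[
\kappa=1+\frac{2(\|x\|+s)}{s(N+1)}.
\]
For every $f\in A$ with $L_x(f)\leq1$ there is $p\in\Pol_N$ such that $\|\nabla_xp\|\leq\kappa$ and $\|f-p(x)\|\leq s\kappa$.
\end{theorem}

\begin{proof}
Give $A\oplus C_x$ the norm $\|(a,c)\|=\max\{\|a\|/s,\|c\|\}$. Let $r$ be the distance from $(f,0)$ to the subspace
\[
\{(p(x),\nabla_xp):p\in\Pol_N\}.
\]
This subspace is finite dimensional, so the distance is attained and it is enough to show that $r\leq\kappa$. By the Hahn--Banach theorem there are functionals $\mu$ on $A$ and $\mu'$ on $C_x$ such that $s\|\mu\|+\|\mu'\|\leq1$, $\mu(f)=r$ and
\begin{equation}\label{annihilate}
\mu(p(x))+\mu'(\nabla_xp)=0\qquad(p\in\Pol_N).
\end{equation}
Using (F1), write
\[
s\mu=\ip{\pi(\cdot)\xi}{\eta},\qquad\mu'=\ip{\rho(\cdot)\xi'}{\eta'},
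\]
where $\pi$ is a representation of $A$, $\rho$ is a representation of $C_x$, $\|\xi\|^2=\|\eta\|^2=s\|\mu\|$ and $\|\xi'\|^2=\|\eta'\|^2=\|\mu'\|$.

On $H_\rho\oplus H_\rho\oplus H_\pi$ consider the representation $\Pi=\rho|_A\oplus\rho|_A\oplus\pi$ of $A$, and put
\[
t_j=\Pi(x_j)+\begin{bmatrix}0&s\rho(h_j)&0\\0&0&0\\0&0&0\end{bmatrix},\qquad
v=\begin{bmatrix}0\\\xi'\\\xi\end{bmatrix},\qquad
w=\begin{bmatrix}\eta'\\0\\\eta\end{bmatrix}.
\]
Then $\|v\|,\|w\|\leq1$ and $\|t_j-\Pi(x_j)\|\leq s$. By induction on the length of a monomial,
\[
p(t)=\begin{bmatrix}\rho(p(x))&s\rho(\nabla_xp)&0\\0&\rho(p(x))&0\\0&0&\pi(p(x))\end{bmatrix}\qquad(p\in\Pol).
\]
So (\ref{annihilate}) says that $\ip{p(t)v}{w}=0$ for all $p\in\Pol_N$. On the other hand,
\[
\ip{\Pi(f)v}{w}=\ip{\pi(f)\xi}{\eta}=sr.
\]

Let $Q$ be the operator of Lemma \ref{average} for the spaces $V_k=\Pol_k(t)v$. Then $Qv=v$ and $Qw=0$. Since $t_jV_k\subseteq V_{k+1}$, part (2) of that lemma gives $\|[Q,\Pi(x)]\|\leq s\kappa$. Using Lemma \ref{flip} we conclude that
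\[
sr=\ip{[\Pi(f),Q]v}{w}\leq\|[Q,\Pi(x)]\|\leq s\kappa.\qedhere
\]
\end{proof}

For $x\neq0$ the choice $s=\|x\|/(N+1)$ gives $\kappa\leq5$, so the rate in (\ref{jacksonineq}) can be achieved with bounded derivatives. A larger $s$ brings the bound on the derivatives close to $1$, and this gives an exact description of $L_x$.

\begin{corollary}\label{core}
The set $\{f\in A:L_x(f)\leq1\}$ is the norm closure of $\{p(x):p\in\Pol,\ \|\nabla_xp\|<1\}$. If $f$ is self-adjoint, the approximating polynomials can be taken self-adjoint.
\end{corollary}

\begin{proof}
One inclusion follows from (\ref{Lnabla}) and lower semicontinuity. For the other, take $s=(N+1)^{-1/2}$ in Theorem \ref{simultaneous}. Then $\kappa\to1$ and $s\kappa\to0$ as $N\to\infty$. Since $\kappa>1$, the polynomials $\kappa^{-2}p$ have the required properties. If $f=f^*$, replace $p$ by $(p+p^*)/2$.
\end{proof}

\section{Strong convergence and the propinquity.}\label{convergence}

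In the three lemmas of this section, $x^{(n)}$ and $x$ are self-adjoint $d$-tuples generating $A_n$ and $A$, and $x^{(n)}$ converges strongly to $x$. We write $L_n=L_{x^{(n)}}$. Note that $R=\sup_n\|x^{(n)}\|$ is finite and that $\|x\|\leq R$.

\subsection{Convergence of the Lipschitz balls.}

For a free ultrafilter $\mathcal U$ on $\N$, strong convergence gives an isometric $*$-homomorphism $\iota$ from $A$ into the ultraproduct $\prod_{\mathcal U}A_n$, with $\iota(x_j)=(x_j^{(n)})_n$.

\begin{lemma}\label{semicontinuity}
\begin{enumerate}
\item For every $p\in\Pol$ we have $\limsup_n\|\nabla_{x^{(n)}}p\|\leq\|\nabla_xp\|$.
\item Let $b_n\in A_n$ be a bounded sequence with $L_n(b_n)\leq1$, and let $b$ be its class in $\prod_{\mathcal U}A_n$. Then $b=\iota(a)$ for some $a\in A$ with $L_x(a)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By strong convergence and the universal property of $C_x$, there is a $*$-homomorphism $C_x\to\prod_nC_{x^{(n)}}/\bigoplus_nC_{x^{(n)}}$ which sends $x_j$ to the class of $(x_j^{(n)})_n$ and $h_j$ to the class of $(h_j)_n$. It is contractive and sends $\nabla_xp$ to the class of $(\nabla_{x^{(n)}}p)_n$.

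(2) Let $\sigma_n$ be the infinite multiple of a faithful representation of $A_n$, acting on $H_n\otimes\ell^2(\N)$. Let $\sigma$ be the resulting representation of $\prod_{\mathcal U}A_n$ on the ultraproduct of these Hilbert spaces. It is essential. Indeed, given $c=(c_n)_n$, choose unit vectors $\xi_n\in H_n$ with $\|c_n\xi_n\|\geq\|c_n\|-1/n$. The vectors $(\xi_n\otimes\delta_k)_n$, $k\in\N$, are orthonormal, and $\sigma(c)$ maps each of them to a vector of norm $\|c\|$.

Let $D=\sum_i\lambda_i\zeta_i\zeta_i^*$ be a self-adjoint finite rank operator on $H_\sigma$, and represent $\zeta_i$ by a bounded sequence $(\zeta_{i,n})_n$. Then $D$ is the ultraproduct of the operators $D_n=\sum_i\lambda_i\zeta_{i,n}\zeta_{i,n}^*$. By Lemma \ref{flip},
\[
\|[D,\sigma(b)]\|=\lim_{\mathcal U}\|[D_n,\sigma_n(b_n)]\|\leq\lim_{\mathcal U}\|[D_n,\sigma_n(x^{(n)})]\|=\|[D,\sigma(\iota(x))]\|.
\]
By Proposition \ref{onerep}, $b$ is $1$-dominated by $\iota(x)$ in the separable algebra $B=C^*(\iota(A),b)$. Proposition \ref{jackson} shows that $b=\iota(a)$ for some $a\in A$. Thus $B=\iota(A)$, and $L_x(a)\leq1$ by Lemma \ref{flip}.
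\end{proof}

\begin{lemma}\label{nets}
For every $\gamma>0$ there is a finite set $\mathcal Q$ of self-adjoint polynomials such that the following hold for $y=x$, and for $y=x^{(n)}$ with $n$ large.
\begin{enumerate}
\item $L_y(p(y))\leq1$ for all $p\in\mathcal Q$.
\item For every self-adjoint $b\in C^*(y)$ with $L_y(b)\leq1$ there are $p\in\mathcal Q$ and $t\in\R$ with $\|b-p(y)-t\|<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{main} and Corollary \ref{core} there is a finite set $\mathcal Q$ of self-adjoint polynomials, each with $\|\nabla_xp\|<1$, such that (2) holds for $y=x$. Property (1) follows from (\ref{Lnabla}) and Lemma \ref{semicontinuity}(1).

Suppose that for all $n$ in an infinite set $I$, property (2) fails for some $b_n\in A_n$. By (\ref{jacksonineq}) with $N=0$ we may subtract real scalars so that $\|b_n\|\leq R$. Put $b_n=0$ for $n\notin I$, and let $\mathcal U$ be a free ultrafilter containing $I$. Lemma \ref{semicontinuity}(2) gives a self-adjoint $a\in A$ with $L_x(a)\leq1$ and $\iota(a)=(b_n)_n$. For suitable $p\in\mathcal Q$ and $t\in\R$ we then have
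\[
\lim_{\mathcal U}\|b_n-p(x^{(n)})-t\|=\|a-p(x)-t\|<\gamma.
\]
This contradicts the choice of the $b_n$.
\end{proof}

\subsection{Construction of the tunnels.}

Let $\varepsilon>0$. An \textit{$\varepsilon$-link} from $A$ to $A_n$ is a triple $(\pi,\rho,T)$, where $\pi$ is a representation of $A$, $\rho$ is a representation of $A_n$, and $T:H_\pi\to H_\rho$ is a contraction with
\[
\|\rho(x^{(n)})T-T\pi(x)\|\leq\varepsilon.
\]
We say that $\varphi\in S(A)$ and $\psi\in S(A_n)$ are \textit{$\varepsilon$-linked} if there are an $\varepsilon$-link and a unit vector $\xi\in H_\pi$ with $\|T\xi\|=1$ such that $\varphi$ and $\psi$ are the vector states of $\xi$ and $T\xi$. In this case $T^*T\xi=\xi$, and hence
\begin{equation}\label{linked}
\psi(b)-\varphi(a)=\ip{(\rho(b)T-T\pi(a))\xi}{T\xi}\qquad(a\in A,\ b\in A_n).
\end{equation}
The operator $T$ plays the role of the pivot in Latr\'emoli\`ere's bridges \cite{Lat2}.

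\begin{lemma}\label{links}
Let $\varepsilon>0$.
\begin{enumerate}
\item Given $\varphi\in S(A)$, for all large $n$ it is $\varepsilon$-linked to a state of $A_n$.
\item For all large $n$, every state of $A_n$ is $\varepsilon$-linked to a state of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi_n\in S(A_n)$ and $\varphi\in S(A)$, write $\psi_n\to\varphi$ if $\psi_n(p(x^{(n)}))\to\varphi(p(x))$ for all $p\in\Pol$. We first show that in this case $\varphi$ and $\psi_n$ are $\varepsilon$-linked for large $n$.

Let $(\pi,\xi)$ and $(\rho_n,\xi_n)$ be the GNS representations of $\varphi$ and $\psi_n$. Choose $N$ with $R/(N+1)<\varepsilon$, put $V_k=\pi(\Pol_k(x))\xi$, and let $Q$ be as in Lemma \ref{average}. Choose polynomials $u_0=1,u_1,\dots,u_m$ such that the vectors $\pi(u_i(x))\xi$ form an orthonormal basis of $V_{N+1}$. The Gram matrix of the vectors $\rho_n(u_i(x^{(n)}))\xi_n$ tends to the identity. For large $n$, the Gram--Schmidt process therefore gives isometries $J_n:V_{N+1}\to H_{\rho_n}$ with $J_n\xi=\xi_n$ and
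\begin{equation}\label{Jn}
\|J_n\pi(u(x))\xi-\rho_n(u(x^{(n)}))\xi_n\|\to0
\end{equation}
for $u=u_0,\dots,u_m$. Statement (\ref{Jn}) also holds when $\pi(u(x))\xi=0$, because then $\psi_n((u^*u)(x^{(n)}))\to0$. By linearity it holds for all $u\in\Pol_{N+1}$. Applying it to $u$ and $X_ju$ for $u\in\Pol_N$, we see that $\rho_n(x_j^{(n)})J_n-J_n\pi(x_j)$ tends to $0$ on the finite dimensional space $V_N$.

Put $T_n=J_nQ$. This is a contraction with $T_n\xi=\xi_n$. The range of $[\pi(x_j),Q]$ lies in $V_{N+1}$, and
\[
\rho_n(x_j^{(n)})T_n-T_n\pi(x_j)=\big(\rho_n(x_j^{(n)})J_n-J_n\pi(x_j)\big)Q+J_n[\pi(x_j),Q].
\]
The first term tends to $0$. The second has norm at most $R/(N+1)<\varepsilon$ by Lemma \ref{average}(1). So $(\pi,\rho_n,T_n)$ links $\varphi$ and $\psi_n$ for large $n$.

(1) It is enough to find states $\psi_n\to\varphi$. For fixed $k$, the states of $A_n$ and of $A$ define compact convex sets in the dual of the finite dimensional real space of self-adjoint elements of $\Pol_k$. Their support functions are
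\[
p\mapsto\max\operatorname{sp}p(x^{(n)})\qquad\text{and}\qquad p\mapsto\max\operatorname{sp}p(x).
\]
The former converge to the latter, since $\max\operatorname{sp}c=\|c+t\|-t$ for self-adjoint $c$ and $t\geq\|c\|$. In finite dimensions this implies Hausdorff convergence of the sets. A diagonal argument over $k$ gives the states $\psi_n$.

(2) Otherwise there is a subsequence of states $\psi_n$, none of which is $\varepsilon$-linked to a state of $A$. After passing to a further subsequence, $\psi_n(p(x^{(n)}))$ converges for every $p\in\Pol$. The limit has modulus at most $\|p(x)\|$ and equals $1$ for $p=1$, so it defines a state $\varphi$ of $A$. The first part of the proof, applied to this subsequence, gives a contradiction.
\end{proof}

\begin{theorem}\label{continuity}
Let $x^{(n)}$ and $x$ be self-adjoint $d$-tuples generating C$^*$-algebras $A_n$ and $A$. The following are equivalent.
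\begin{enumerate}
\item $x^{(n)}$ converges strongly to $x$.
\item For all large $n$ there are tunnels between $(A,L_x)$ and $(A_n,L_{x^{(n)}})$, with extents tending to $0$, in which $x_j$ and $x^{(n)}_j$ have a common self-adjoint lift of seminorm at most $1$ for each $j$.
\end{enumerate}
In particular, strong convergence implies convergence in the dual Gromov--Hausdorff propinquity.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Fix $\gamma>0$. It suffices to construct, for all large $n$, a tunnel of extent at most $3\gamma$ with the required lifts. Let $\mathcal Q$ be given by Lemma \ref{nets}. Telescoping each monomial shows that for $p\in\Pol$ there is a constant $c_p$, depending only on $p$ and $R$, such that every $\varepsilon$-link satisfies
\[
\|\rho(p(x^{(n)}))T-T\pi(p(x))\|\leq c_p\varepsilon.
\]
Choose $0<\varepsilon\leq\gamma$ with $c_p\varepsilon\leq\gamma$ for all $p\in\mathcal Q$. By Theorem \ref{main} there is a finite set $\mathcal F\subseteq S(A)$ which is $\gamma$-dense for $d_{L_x}$. Let $n$ be so large that the conclusions of Lemma \ref{nets} and Lemma \ref{links}(2) hold, and that each state in $\mathcal F$ is $\varepsilon$-linked to a state of $A_n$.

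For $(a,b)\in A\oplus A_n$ let $\Theta(a,b)$ be the supremum of $\|\rho(b)T-T\pi(a)\|$ over all $\varepsilon$-links. This is a continuous seminorm, with $\Theta(1,1)=0$ and
\[
\Theta(aa',bb')\leq\Theta(a,b)\|a'\|+\|b\|\,\Theta(a',b').
\]
Hence
\[
L(a,b)=\max\Big\{L_x(a),\ L_n(b),\ \frac{\Theta(a,b)}{2\gamma},\ \frac{\Theta(a^*,b^*)}{2\gamma}\Big\}
\]
is a Leibniz seminorm on $A\oplus A_n$, and $L(x_j,x_j^{(n)})\leq1$. By (\ref{linked}), any two $\varepsilon$-linked states satisfy
\begin{equation}\label{close}
|\varphi(a)-\psi(b)|\leq2\gamma\,L(a,b).
\end{equation}
Fix one such pair. Inequality (\ref{close}) shows that $L$ vanishes only on the scalars. It also shows that if $L(a,b)\leq1$ and $\varphi(a)=0$, then $|\psi(b)|\leq2\gamma$. By Theorem \ref{main}, such elements $(a,b)$ form a totally bounded set. So $(A\oplus A_n,L)$ is a Leibniz compact quantum metric space.

Next we check that the coordinate projections make it a tunnel. Let $a=a^*$ with $L_x(a)\leq1$. Choose $p\in\mathcal Q$ and $t\in\R$ with $\|a-p(x)-t\|<\gamma$, and put $b=p(x^{(n)})+t$. Then $L_n(b)\leq1$ and $\Theta(a,b)\leq\gamma+c_p\varepsilon\leq2\gamma$, so $L(a,b)\leq1$. Since always $L(a,b)\geq L_x(a)$, homogeneity shows that $L$ induces $L_x$ on the self-adjoint part of $A$. The same argument, using Lemma \ref{nets}(2) for $y=x^{(n)}$, applies to $A_n$.

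By (\ref{close}), every state of $A_n$ is within $2\gamma$ of $S(A)$, and every state in $\mathcal F$ is within $2\gamma$ of $S(A_n)$. Since $d_L\leq d_{L_x}$ on $S(A)$, every state of $A$ is within $3\gamma$ of $S(A_n)$. A state of $A\oplus A_n$ is a convex combination of a state of $A$ and a state of $A_n$, and $d_L$ is jointly convex. So the extent is at most $3\gamma$.

\medskip

\noindent
$(2)\Rightarrow(1)$: Let $(B,L)$ be one of the tunnels, with extent $\chi\leq1$, and let $z$ be the tuple of lifts. For self-adjoint $c\in B$ with $L(c)<\infty$, and for either quotient map $q$, the definition of the extent gives
\[
\|c\|-\chi L(c)\leq\|q(c)\|\leq\|c\|.
\]
In particular $\|z\|\leq\|x\|+1$. By the Leibniz inequality, $L((p^*p)(z))$ is bounded by a constant $K_p$ depending only on $p$ and $\|x\|$. Taking $c=(p^*p)(z)$, we obtain
\[
\big|\,\|p(x)\|^2-\|p(x^{(n)})\|^2\big|\leq K_p\chi,
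\]
and the right hand side tends to $0$.
\end{proof}

We record a noncommutative form of Blaschke's selection theorem.

\begin{corollary}
Fix $d$ and $R$. The spaces $(C^*(x),L_x)$, where $x$ ranges over all self-adjoint $d$-tuples with $\|x\|\leq R$, form a compact family for the dual propinquity.
\end{corollary}

\begin{proof}
By a diagonal argument, every sequence of such tuples has a subsequence along which $\|p(x^{(n)})\|$ converges for all $p\in\Pol$. The limit is a C$^*$-seminorm on $\Pol$. The subsequence converges strongly to the image of $(X_1,\dots,X_d)$ in the separated completion, and Theorem \ref{continuity} applies.
\end{proof}

\section{Examples}\label{examples}

\subsection{Group algebras.}

\begin{example}\label{groups}
Let $G$ be an infinite group generated by involutions $g_1,\dots,g_d$, for example the infinite dihedral group. Put $x_j=\lambda(g_j)\in C_r^*(G)$. Then $\|x\|=1$, and $\Pol_N(x)$ is spanned by the group elements of length at most $N$. Let $g$ have length $N+1$. The Leibniz inequality gives $L_x(\lambda(g))\leq N+1$. On the other hand,
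\[
\|\lambda(g)-p(x)\|\geq\big|\ip{(\lambda(g)-p(x))\delta_e}{\delta_g}\big|=1\qquad(p\in\Pol_N).
\]
So equality holds in (\ref{jacksonineq}) for $f=\lambda(g)$, and the constant cannot be improved for any $N$.
\end{example}

For an arbitrary finitely generated group we can take for $x$ the real and imaginary parts of the generators. Theorem \ref{main} then applies to every C$^*$-completion of the group ring. This includes the groups $(\Z/2\Z)\wr\mathbb F_m$, $m\geq2$, whose word length Dirac operators do not give quantum metric spaces \cite{Kli}. The word length operator comes from the filtration of the single vector $\delta_e$. These groups thus show that the vector in Proposition \ref{jackson} cannot simply be taken to be the trace vector.

\subsection{Free probability and random matrices.}

Let $x$ be any finite self-adjoint tuple in a tracial von Neumann algebra $(M,\tau)$. By Theorem \ref{main}, $(C^*(x),L_{x,\tau})$ is a compact quantum metric space. This contains the results of \cite{JL} on $L_{x,\tau}$ for $q$-Gaussian families and free Gibbs laws, and it needs no assumption on a potential. If $C^*(x)$ is simple and infinite dimensional, Proposition \ref{inner} shows moreover that the seminorm can be computed from the inner automorphisms of $C^*(x)$ alone.

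Now let $G^{(n)}$ be a tuple of $d\geq2$ independent $n\times n$ GUE matrices with entries of variance $1/n$, and let $S$ be a standard free semicircular $d$-tuple. Almost surely $G^{(n)}$ generates $M_n(\C)$ for every $n$. Haagerup and Thorbj{\o}rnsen \cite{HT} proved that almost surely $G^{(n)}$ converges strongly to $S$. Theorem \ref{continuity} gives the following.

\begin{corollary}\label{GUE}
Almost surely, $(M_n(\C),L_{G^{(n)}})$ converges to $(C^*(S),L_S)$ in the dual Gromov--Hausdorff propinquity, and hence in the quantum Gromov--Hausdorff distance.
\end{corollary}

The same conclusion holds for any other strongly convergent matrix model.

\subsection{One variable.}

Let $d=1$ and let $K\subseteq\R$ be the spectrum of $x$. Then $A=C(K)$, and $L_x(f)$ is the operator Lipschitz seminorm of $f$ on $K$ (see \cite{AP}). Suppose that $K\subseteq[-1,1]$ and $L_x(f)\leq1$. Theorem \ref{simultaneous} with $s=1/(N+1)$ gives a polynomial of degree at most $N$ which is within $5/(N+1)$ of $f$ on $K$, and whose divided difference has Haagerup norm at most $5$ on $K\times K$. The set $K$ is arbitrary. Strong convergence is in this case Hausdorff convergence of the spectra.

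\section{Outlook.}

We close with three questions which our methods leave open.

\medskip

\noindent
1. The norm $\|\nabla_xp\|$ dominates the norms of the $\partial_jp(x)$ in the spatial tensor product $A\otimes A^{\mathrm{op}}$, which are closer to the usual $L^2$-theory of the free difference quotient. Our proof needs the larger norm, because the rank of $[Q,\pi(x_j)]$ is not under control.

\begin{question}
For which algebraically free tuples does $\max_j\|\partial_jp(x)\|_{A\otimes A^{\mathrm{op}}}$ define a compact quantum metric space?
\end{question}

\noindent
2. Theorem \ref{simultaneous} gives an error of order $N^{-1}$ if the derivative may exceed $L_x(f)$ by a fixed factor. After rescaling, it gives an error of order $N^{-1/2}$ if no excess is allowed.

\begin{question}
Is there a universal constant $C$ such that every $f$ with $L_x(f)\leq1$ is within $C\|x\|/N$ of $p(x)$ for some $p\in\Pol_N$ with $\|\nabla_xp\|\leq1$?
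\end{question}

\noindent
3. The proof of Theorem \ref{continuity} uses compactness and gives no rate.

\begin{question}
What is the order of the propinquity between the spaces in Corollary \ref{GUE} as $n\to\infty$?
\end{question}

\end{document}
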